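\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\CM}{\chi}
\newcommand{\co}{\colon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\tg}{\mathcal{G}}
\newcommand{\kk}{\Bbbk}
\newcommand{\un}{\mathbf{1}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ker}{\mathrm{Ker}}
\newcommand{\lev}{\mathrm{ev}}
\newcommand{\rev}{\widetilde{\mathrm{ev}}}
\newcommand{\lhom}[1]{[#1]^l}
\newcommand{\rhom}[1]{[#1]^r}
\newcommand{\lact}[2]{\,{}^{#1}\!{#2}}
\newcommand{\sym}[1]{\langle #1\rangle}
\newcommand{\labela}{\renewcommand{\labelenumi}{{\rm (\alph{enumi})}}}
\newcommand{\labeli}{\renewcommand{\labelenumi}{{\rm (\roman{enumi})}}}

\begin{document}

\title{Modules over crossed module-bicoalgebras}
\author{Claude}
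\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\chi$ be a crossed module. By a theorem of S\"ozer and Virelizier, the modules over a Hopf $\chi$-coalgebra form a closed $\chi$-graded monoidal category. We give a short self-contained proof which does not use the antipode, and so applies to every $\chi$-bicoalgebra. Their theorem also asserts that this category is abelian. We show that this holds for all $\chi$-bicoalgebras exactly when $\chi$ is injective, and we prove a graded form of it for every $\chi$.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sect-intro}

Monoidal categories graded by a crossed module $\CM \co E \to H$ have objects graded by $H$ and morphisms graded by $E$. S\"ozer and Virelizier defined them in~\cite{SV1} in order to construct 3-dimensional homotopy quantum field theories whose target is a homotopy 2-type. As a source of examples, they introduced in~\cite{SV2} the $\CM$-bicoalgebras and the Hopf $\CM$-coalgebras. The latter extend Turaev's Hopf group-coalgebras (see~\cite{Vi}) and have since been used to define invariants of flat 2-bundles over 3-manifolds (see~\cite{SV3}).

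The two notions are linked by the main theorem of~\cite{SV2}, namely \cite[Theorem~8.1]{SV2}. It states that the modules over a $\CM$-bicoalgebra $A$ form an $E$-additive abelian $\CM$-graded monoidal category $\Mod_\CM(A)$, which is closed if $A$ is Hopf. The substantial point is closedness, and the argument in~\cite{SV2} reduces it to two earlier assertions. The first is that the modules over a Hopf $H$-coalgebra form a closed category. This is stated by analogy with Hopf algebras in braided categories, where it comes from the theory of Hopf monads~\cite{BLV}, and where the internal Homs are built from the antipode and its inverse. The second is that closedness passes from the morphisms of degree~$1$ to all morphisms. This is stated without proof, and it is not automatic (see Remark~\ref{rem-transfer}).

In this paper, we replace both steps by a single tensor-Hom adjunction (see Lemma~\ref{lem-adjunction}). As the left internal Hom from an $A_y$-module $V$ to an $A_{xy}$-module $W$, we take
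$$
\Hom_{A_{xy}}(A_x \otimes V,W),
$$
where $A_x$ acts through right multiplication on itself. The universal property is checked in a few lines, in all degrees at once, and the same lines serve for the right internal Hom. No antipode occurs, so we obtain that $\Mod_\CM(A)$ is closed for every $\CM$-bicoalgebra (see Theorem~\ref{thm-main}). The only outside result we use is the description of adjoint functors by universal arrows.

One clause of \cite[Theorem~8.1]{SV2} is false as stated, and so is not proved here: $\Mod_\CM(A)$ need not be abelian. This already fails for the trivial Hopf $\CM$-coalgebra whenever $\CM$ is not injective (see Example~\ref{ex-not-abelian}). We prove the clause for injective~$\CM$. For arbitrary $\CM$, we prove that the morphisms of degree~$1$ form an abelian category and that all homogeneous morphisms have kernels and cokernels. We also make explicit two conventions which the definition of a $\CM$-graded category imposes: the sum of the homogeneous parts of a Hom-set is external, and a module has finitely many nonzero components. Modules with infinitely many components are treated in Section~\ref{sect-infinite}.

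The ingredients of the proof have the following origins. For bialgebras, and more generally for bialgebroids, the above formula for the internal Hom is known: see Schauenburg \cite[Proposition~3.3]{Sc}, and also~\cite{Sa}. Our observation is that it holds for maps which are semilinear along any arrow of the 2-group of $\CM$. The reading of $A$ as a functor on this 2-group comes from \cite[Section~10]{SV2}, and our presentation of $\Mod_\CM(A)$ is a linear form of the monoidal Grothendieck construction of~\cite{Sh,MV}. The proof of $E$-additivity by shifting modules is that of~\cite{SV2}. Davies~\cite{Da} uses such shifts systematically to reduce questions on graded categories to degree~$1$.

Section~\ref{sect-graded} collects the definitions concerning crossed modules and graded categories. Section~\ref{sect-bicoalgebras} contains two lemmas on semilinear maps, from which we derive the theorem in Section~\ref{sect-representations}. In Section~\ref{sect-complements}, which is not needed for the proof, we examine the limits of the statement.\\

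We work over a nonzero commutative ring $\kk$, and all tensor products of modules are taken over $\kk$. Modules over algebras are left modules.

\section{Crossed modules and graded monoidal categories}\label{sect-graded}

This section fixes notation and recalls the terminology of \cite{SV1,SV2}.

\subsection{Crossed modules}\label{sect-crossed}
A \emph{crossed module} consists of a group $H$, a group $E$ on which $H$ acts on the left by automorphisms, and a homomorphism $\CM \co E \to H$ with
$$
\CM(\lact{x}{e})=x\CM(e)x^{-1} \quad \text{and} \quad \lact{\CM(e)}{f}=efe^{-1} \qquad (x \in H,\ e,f \in E).
$$
Its \emph{2-group} (see~\cite{BS}) is the groupoid $\tg_\CM$ with set of objects $H$ and with an arrow $g=(x,e) \co x \to \CM(e)x$ for each $(x,e) \in H \times E$. We call $|g|=e$ the \emph{degree} of~$g$. Arrows are composed and multiplied by the rules
\begin{equation}\label{eq-arrows}
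(\CM(e)x,e') \circ (x,e)=(x,e'e) \quad \text{and} \quad (x,e) \otimes (y,f)=(xy,e\lact{x}{f}).
\end{equation}
The arrows of degree $1$ are the identities, and $g^{-1}$ denotes the inverse of $g$ for composition.

With $x \otimes y=xy$, the groupoid $\tg_\CM$ is a strict monoidal category. Indeed, $\otimes$ is the group law of a semidirect product, the first axiom says that targets are multiplicative, and the second one gives the interchange law
$$
e'e\lact{x}{(f'f)}=e'\,(\lact{\CM(e)x}{f'})\,e\lact{x}{f}.
$$
Since $\otimes$ is a group law, the maps $g \mapsto g \otimes \id_y$ and $g \mapsto \id_y \otimes g$ are permutations of the set of arrows, for any $y \in H$. They restrict to permutations of the set of identities.

\subsection{Graded monoidal categories}\label{sect-graded-def}
Consider a $\kk$-linear monoidal category $\cc$ equipped with classes of objects $\{\cc_x\}_{x \in H}$ and with decompositions of $\kk$-modules
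$$
\Hom(X,Y)=\bigoplus_{e \in E} \Hom^e(X,Y).
$$
The elements of $\Hom^e(X,Y)$ are called \emph{homogeneous of degree $e$}. The category $\cc$ is a \emph{$\CM$-graded monoidal category} if the following conditions hold:
\begin{enumerate}
\labela
\item Identities and monoidal constraints have degree $1$. If $\alpha$ has degree $e$ and $\alpha'$ has degree $e'$, then $\alpha'\alpha$ has degree $e'e$.
\item We have $\un \in \cc_1$ and $\cc_x \otimes \cc_y \subset \cc_{xy}$. Every object is a finite direct sum of objects of $\bigcup_x \cc_x$, with injections and projections of degree $1$.
\item If $X \in \cc_x$ and $Y \in \cc_y$, then $\Hom^e(X,Y)=0$ unless $y=\CM(e)x$.
\item If $\alpha$ has degree $e$ and source in $\cc_x$, and $\beta$ has degree $f$, then $\alpha \otimes \beta$ has degree~$e\lact{x}{f}$.
\end{enumerate}
These are the axioms of \cite[Section~5.4]{SV2}, grouped differently. The morphisms of degree $1$ form the \emph{1-subcategory} $\cc^1$.

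One calls $\cc$ \emph{$E$-additive} if, for each $e \in E$, every finite family of objects has a direct sum with injections of degree $e$ and projections of degree $e^{-1}$. One calls $\cc$ \emph{closed} if, for each object $N$, the functors $? \otimes N$ and $N \otimes ?$ have right adjoints whose units and counits have degree $1$.

\subsection{Adjoint functors}\label{sect-adjoint}
Let $F$ be an endofunctor of a category. Suppose that each object $P$ comes with an object $R(P)$ and a morphism $c_P \co FR(P) \to P$ such that
$$
\Hom(M,R(P)) \to \Hom(F(M),P), \quad \alpha \mapsto c_P \circ F(\alpha)
$$
is bijective for all $M$. Then $R$ extends to a right adjoint of $F$ with counit $c$, and the unit at $M$ is the preimage of $\id_{F(M)}$ (see \cite[Section~IV.1, Theorem~2]{ML}).

\section{Crossed module-bicoalgebras}\label{sect-bicoalgebras}

From now on, we fix a crossed module $\CM \co E \to H$. The word \emph{arrow} always refers to~$\tg_\CM$.

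\subsection{Definition}\label{sect-bico-def}
A \emph{$\CM$-bicoalgebra} is a family $A=\{A_x\}_{x \in H}$ of $\kk$-algebras together with algebra homomorphisms
$$
\Delta_{x,y} \co A_{xy} \to A_x \otimes A_y, \qquad \varepsilon \co A_1 \to \kk, \qquad \phi_g \co A_x \to A_{x'},
$$
given for all $x,y \in H$ and all arrows $g \co x \to x'$. They are required to satisfy
\begin{gather}
(\Delta_{x,y} \otimes \id)\Delta_{xy,z}=(\id \otimes \Delta_{y,z})\Delta_{x,yz}, \label{eq-coass}\\
(\id \otimes \varepsilon)\Delta_{x,1}=\id=(\varepsilon \otimes \id)\Delta_{1,x}, \label{eq-counit}\\
\phi_{\id_x}=\id, \qquad \phi_{g'g}=\phi_{g'}\phi_g, \qquad (\phi_g \otimes \phi_h)\Delta_{x,y}=\Delta_{x',y'}\,\phi_{g \otimes h} \label{eq-action}
\end{gather}
for all $x,y,z \in H$ and all arrows $g \co x \to x'$, $g' \co x' \to x''$, $h \co y \to y'$. By~\eqref{eq-arrows}, the identities~\eqref{eq-action} are the three axioms of a $\CM$-action in \cite[Section~7.1]{SV2}. A \emph{Hopf $\CM$-coalgebra} is a $\CM$-bicoalgebra which has in addition a bijective antipode. We never use this condition.

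Let $A$ be a $\CM$-bicoalgebra. The tensor product of an $A_x$-module and an $A_y$-module is an $A_{xy}$-module via $\Delta_{x,y}$, and $\kk$ is an $A_1$-module via $\varepsilon$. By \eqref{eq-coass} and~\eqref{eq-counit}, the associativity and unitality isomorphisms of $\kk$-modules respect these actions.

\subsection{Semilinear maps}\label{sect-semilinear}
Let $g \co x \to x'$ be an arrow, $U$ an $A_x$-module, and $U'$ an $A_{x'}$-module. A $\kk$-linear map $\alpha \co U \to U'$ is \emph{$g$-linear} if
$$
\alpha(au)=\phi_g(a)\,\alpha(u) \qquad (a \in A_x,\ u \in U).
$$
Such maps form a $\kk$-module $\Hom_g(U,U')$. In particular, $\id_x$-linear means $A_x$-linear.

\begin{lem}\label{lem-semilinear}
Let $g \co x \to x'$, $g' \co x' \to x''$, and $h \co y \to y'$ be arrows. If $\alpha \co U \to U'$ is $g$-linear, $\alpha' \co U' \to U''$ is $g'$-linear, and $\beta \co V \to V'$ is $h$-linear, then $\alpha'\alpha$ is $g'g$-linear and $\alpha \otimes \beta$ is $(g \otimes h)$-linear.
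\end{lem}

\begin{proof}
The map $\alpha'\alpha$ carries the action of $a \in A_x$ to that of $\phi_{g'}\phi_g(a)$. For $c \in A_{xy}$, the map $\alpha \otimes \beta$ carries the action of $\Delta_{x,y}(c)$ to that of $(\phi_g \otimes \phi_h)\Delta_{x,y}(c)$. Now apply~\eqref{eq-action}.
\end{proof}

\subsection{The adjunction}\label{sect-adjunction}
Let $x,y \in H$. Given an $A_y$-module $V$ and an $A_{xy}$-module $W$, put
$$
\lhom{V,W}=\Hom_{A_{xy}}(A_x \otimes V,W).
$$
Right multiplication on $A_x$ commutes with the action of $A_{xy}$ on $A_x \otimes V$. Hence $\lhom{V,W}$ is an $A_x$-module under $(a\theta)(b \otimes v)=\theta(ba \otimes v)$. Define
$$
\lev \co \lhom{V,W} \otimes V \to W, \qquad \lev(\theta \otimes v)=\theta(1 \otimes v).
$$
Symmetrically, if $W$ is an $A_{yx}$-module, then $\rhom{V,W}=\Hom_{A_{yx}}(V \otimes A_x,W)$ is an $A_x$-module under $(a\theta)(v \otimes b)=\theta(v \otimes ba)$, and we put $\rev(v \otimes \theta)=\theta(v \otimes 1)$.

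\begin{lem}\label{lem-adjunction}
The map $\lev$ is $A_{xy}$-linear and the map $\rev$ is $A_{yx}$-linear. For every arrow $g \co w \to x$ and every $A_w$-module $U$, they respectively induce bijections
\begin{align*}
\Hom_g(U,\lhom{V,W}) &\to \Hom_{g \otimes \id_y}(U \otimes V,W), & \alpha &\mapsto \lev \circ (\alpha \otimes \id_V),\\
\Hom_g(U,\rhom{V,W}) &\to \Hom_{\id_y \otimes g}(V \otimes U,W), & \alpha &\mapsto \rev \circ (\id_V \otimes \alpha).
\end{align*}
\end{lem}

\begin{proof}
For $c \in A_{xy}$ with $\Delta_{x,y}(c)=\sum c' \otimes c''$, we have
$$
\lev\bigl(c(\theta \otimes v)\bigr)=\sum \theta(c' \otimes c''v)=\theta\bigl(c(1 \otimes v)\bigr)=c\,\lev(\theta \otimes v).
$$
So $\lev$ is $A_{xy}$-linear, and the first map is well defined by Lemma~\ref{lem-semilinear}.

Let $\beta \co U \otimes V \to W$ be $(g \otimes \id_y)$-linear. If $\alpha$ is a preimage of $\beta$, then $\alpha(u)(b \otimes v)=\lev(b\,\alpha(u) \otimes v)$ and $b\,\alpha(u)=\alpha(\phi_g^{-1}(b)u)$, so that
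\begin{equation}\label{eq-inverse}
\alpha(u)(b \otimes v)=\beta\bigl(\phi_g^{-1}(b)u \otimes v\bigr) \qquad (u \in U,\ b \in A_x,\ v \in V).
\end{equation}
Conversely, define $\alpha$ by~\eqref{eq-inverse}. The map $b \mapsto \phi_g^{-1}(b)u$ is $g^{-1}$-linear, so $\alpha(u)$ is $A_{xy}$-linear by Lemma~\ref{lem-semilinear}. On the right-hand side of~\eqref{eq-inverse}, replacing $u$ by $au$ has the same effect as replacing $b$ by $b\,\phi_g(a)$, so $\alpha$ is $g$-linear. Taking $b=1$ shows that $\alpha$ is a preimage of $\beta$.

Writing all tensor products in the opposite order proves the claims about $\rev$.
\end{proof}

\section{Categories of representations}\label{sect-representations}

In this section, $A$ is an arbitrary $\CM$-bicoalgebra. We describe $\Mod_\CM(A)$ in terms of semilinear maps and then prove the theorem.

\subsection{Modules and their morphisms}\label{sect-modules}
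An \emph{$A$-module} is a direct sum $M=\bigoplus_{x \in H} M_x$ in which each $M_x$ is an $A_x$-module and only finitely many $M_x$ are nonzero. The finiteness is not stated in \cite[Section~8.1]{SV2}, but Axiom~(b) requires it. We regard an $A_x$-module as an $A$-module concentrated in degree $x$. For $A$-modules $M$ and $N$, put
$$
\Hom(M,N)=\bigoplus_{g \co x \to x'} \Hom_g(M_x,N_{x'}),
$$
the external direct sum being taken over all arrows. The summands with $|g|=e$ make up the $\kk$-module $\Hom^e(M,N)$ of \cite[Section~8.2]{SV2}. In particular, the morphisms of degree $1$ are the grading-preserving maps which are $A_x$-linear in each degree $x$.

We denote by the symbol $\sym{g,\alpha}$ the element $\alpha$ of the summand indexed by $g$, and we view $\alpha$ as a $\kk$-linear map $M \to N$ vanishing on the other components of $M$. The tensor product of $A$-modules is given by $(M \otimes N)_z=\bigoplus_{xy=z} M_x \otimes N_y$, and $\un$ is the $A_1$-module $\kk$. Morphisms are composed and tensored by extending bilinearly the rules
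$$
\sym{g',\alpha'} \circ \sym{g,\alpha}=\sym{g'g,\alpha'\alpha} \quad \text{and} \quad \sym{g,\alpha} \otimes \sym{h,\beta}=\sym{g \otimes h,\alpha \otimes \beta},
$$
which make sense by Lemma~\ref{lem-semilinear}. If $g'g$ is undefined, then $\alpha'\alpha=0$ and the composite is understood to be zero. We write $\Mod_\CM(A)$ for these data.

\subsection{The theorem}\label{sect-theorem}
Parts (i)--(iii) below are the assertions of \cite[Theorem~8.1]{SV2} other than abelianness, with the Hopf hypothesis removed from~(ii). Part~(iv) is the corrected form of the remaining assertion.

\begin{thm}\label{thm-main}
Let $A$ be a $\CM$-bicoalgebra and $\cc=\Mod_\CM(A)$. Then:
\begin{enumerate}
\labeli
\item $\cc$ is a $\CM$-graded monoidal category.
\item $\cc$ is closed.
\item $\cc$ is $E$-additive.
\item $\cc^1$ is abelian, and every homogeneous morphism has a kernel and a cokernel in $\cc$, given by those of its underlying $\kk$-linear map. If $\CM$ is injective, then $\cc$ is abelian.
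\end{enumerate}
\end{thm}

\begin{proof}
(i) As identities and monoidal constraints, take those of $\kk$-modules. They are morphisms of degree $1$ by Section~\ref{sect-bico-def}, and the axioms involving only them hold as for $\kk$-modules. The other axioms are the associativity and unitality of composition, the interchange law, and the naturality of the constraints. By multilinearity, each of them compares two symbols having the same $\kk$-linear map. If this map is zero, then both sides vanish. Otherwise, all the composites of arrows involved are defined, and the two resulting arrows agree because $\tg_\CM$ is a strict monoidal category. Thus $\cc$ is a $\kk$-linear monoidal category.

Let $\cc_x$ be the class of $A_x$-modules. Axioms (b) and (c) hold by construction, while (a) and (d) follow from~\eqref{eq-arrows}.

(ii) Given $A$-modules $N$ and $P$, define an $A$-module $\lhom{N,P}$ by
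\begin{equation}\label{eq-internal}
\bigl(\lhom{N,P}\bigr)_x=\prod_{y \in H} \lhom{N_y,P_{xy}}.
\end{equation}
Only finitely many pairs $(x,y)$ contribute. Let $\lev \co \lhom{N,P} \otimes N \to P$ be the morphism of degree $1$ which, on $(\lhom{N,P})_x \otimes N_y$, projects onto the factor indexed by $y$ and then evaluates. Since $g \mapsto g \otimes \id_y$ permutes the arrows, for any $A$-module $M$ we have
\begin{align*}
\Hom(M,\lhom{N,P})&=\bigoplus_{y \in H}\ \bigoplus_{g \co w \to x} \Hom_g\bigl(M_w,\lhom{N_y,P_{xy}}\bigr),\\
\Hom(M \otimes N,P)&=\bigoplus_{y \in H}\ \bigoplus_{g \co w \to x} \Hom_{g \otimes \id_y}(M_w \otimes N_y,P_{xy}).
\end{align*}
The map $\alpha \mapsto \lev \circ (\alpha \otimes \id_N)$ from the first line to the second is the direct sum of the bijections of Lemma~\ref{lem-adjunction}. By Section~\ref{sect-adjoint}, the functor $? \otimes N$ has a right adjoint with counit $\lev$. The unit has degree $1$, because $g \otimes \id_y$ is an identity only when $g$ is. The functor $N \otimes ?$ is treated in the same way, with $(\rhom{N,P})_x=\prod_y \rhom{N_y,P_{yx}}$ and the permutation $g \mapsto \id_y \otimes g$.

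(iii) For an $A$-module $M$ and $e \in E$, let $\phi_e^*M$ be the $A$-module whose component of degree $x$ is $M_{\CM(e)x}$, with $A_x$ acting through $\phi_{(x,e)}$. Then
$$
\tau_e=\sum_{x \in H} \sym{(x,e),\id} \co \phi_e^*M \to M
$$
is an isomorphism of degree $e$, whose inverse $\sum_x \sym{(x,e)^{-1},\id}$ has degree $e^{-1}$. The componentwise direct sum $D$ of a finite family of $A$-modules has injections and projections of degree $1$. Transporting them along $\tau_{e^{-1}} \co \phi_{e^{-1}}^*D \to D$ gives injections of degree $e$ and projections of degree $e^{-1}$.

(iv) The category $\cc^1$ is the direct sum of the categories of $A_x$-modules, and so is abelian. For any $A$-module $L$, composition with the isomorphisms $\tau$ and their inverses gives isomorphisms of functors on $\cc^1$:
$$
\Hom(L,?) \cong \bigoplus_{e \in E} \Hom^1(\phi_{e^{-1}}^*L,?) \quad \text{and} \quad \Hom(?,L) \cong \bigoplus_{e \in E} \Hom^1(?,\phi_e^*L).
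$$
These functors are therefore left exact, which means that kernels and cokernels in $\cc^1$ remain kernels and cokernels in $\cc$. This covers all homogeneous morphisms, since a morphism of degree $e$ is a morphism of degree $1$ followed by $\tau_e$.

Suppose finally that $\CM$ is injective, and choose a set $T \subset H$ of representatives of the cosets $\CM(E)x$. Each component $M_x$ of an $A$-module is isomorphic to some $\phi_e^*M_x$ concentrated in a degree belonging to $T$. The only arrows between elements of $T$ are identities. Hence $\cc$ is equivalent to the direct sum over $x \in T$ of the categories of $A_x$-modules, which is abelian.
\end{proof}

\section{Counterexamples and complements}\label{sect-complements}

Here we account for the differences between Theorem~\ref{thm-main} and \cite[Theorem~8.1]{SV2}. We use the trivial Hopf $\CM$-coalgebra $\kk_\CM$ of \cite[Example~8.4]{SV2}, in which all components are $\kk$ and all structural maps are the canonical isomorphisms.

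\subsection{Example}\label{ex-not-abelian}
Suppose that $\Ker(\CM)$ contains an element $e \neq 1$. We show that $\Mod_\CM(\kk_\CM)$ is not abelian. The second axiom of a crossed module implies that $e$ is central in $E$. So the endomorphisms $t_M=\sum_x \sym{(x,e),\id_{M_x}}$, which have degree $e$, are natural in $M$. Consider
$$
u=\id_\un-t_\un \in \End(\un)=\kk[\Ker(\CM)].
$$
If $\iota \co K \to \un$ is a kernel of $u$, then $\iota t_K=t_\un \iota=\iota$. Thus $t_K=\id_K$, and comparing degrees gives $K=0$. Likewise, any cokernel of $u$ is zero. In an abelian category, $u$ would then be invertible. But $u=1-e$ lies in the augmentation ideal of $\kk[\Ker(\CM)]$.

Together with Theorem~\ref{thm-main}(iv), this proves that $\Mod_\CM(A)$ is abelian for all $\CM$-bicoalgebras $A$ if and only if $\CM$ is injective.

The counterexample cannot be avoided by identifying morphisms with their underlying $\kk$-linear maps, as the wording of \cite[Section~8.1]{SV2} might suggest. The nonzero morphism $\id_\un$ would then have both degrees $1$ and $e$, and the category would not be $\CM$-graded.

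\subsection{Modules with infinitely many components}\label{sect-infinite}
Let us drop the finiteness condition on $A$-modules, and allow infinite coproducts in $\cc^1$ in Axiom~(b). Nothing changes if $H$ is finite. In general, $\Hom^e(M,N)$ becomes $\prod_x \Hom_{(x,e)}(M_x,N_{\CM(e)x})$. So a morphism is a formal sum $\sum_g \sym{g,\alpha_g}$ in which only finitely many degrees $|g|$ occur.

If some $f \in E$ has an infinite $H$-orbit, then these morphisms need not be stable under tensor product. Indeed, take $A=\kk_\CM$, let $M_x=\kk$ for all $x$, and consider $\tau_f \co \phi_f^*\un \to \un$. Then $\id_M \otimes \tau_f$ has a nonzero component in each degree $\lact{x}{f}$.

If all $H$-orbits in $E$ are finite, then Theorem~\ref{thm-main} remains true, provided that $E$ is assumed finite in its last sentence. The proof needs only the following additions. In~(i), a morphism has finitely many nonzero terms on each component of its source. So composites and tensor products are defined, and the axioms are checked, by finite sums on each summand $M_x$, $M_x \otimes N_y$, and so on. The degrees $e\lact{x}{f}$ occurring in a tensor product are finite in number because the orbits are finite. In~(ii), we keep the formula~\eqref{eq-internal}. The two Hom-sets now consist of the families indexed by $(y,g)$ in which finitely many degrees occur, and Lemma~\ref{lem-adjunction} matches the entries of these families. The two finiteness conditions correspond because $|g \otimes \id_y|=|g|$ and, for the right internal Hom, because $|\id_y \otimes g|$ lies in the orbit of $|g|$. Parts (iii) and (iv) are unchanged. In the last step, the finiteness of $E$ ensures that the isomorphisms chosen for the components $M_x$ add up to a morphism.

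That last hypothesis cannot simply be omitted. Let $\CM$ be the identity of an infinite cyclic group, and let $A$ and $M$ be as above. Then $M$ has an automorphism $t$ whose degree is a generator. By considering terms of lowest and highest degree, we see that a composite of $\id_M-t$ with a nonzero morphism, on either side, is nonzero and not homogeneous. Thus $\id_M-t$ is a monomorphism and an epimorphism, but is not invertible.

\subsection{Remark}\label{rem-transfer}
According to \cite[Section~5.4]{SV2}, a $\CM$-graded monoidal category is closed as soon as its 1-subcategory is. This fails in general, which is why we proved Lemma~\ref{lem-adjunction} for all arrows. Let $\kk$ be a field, $V$ an infinite-dimensional vector space, $H=1$, and $E=\{1,e\}$. Consider the commutative algebra $B=\kk \oplus V$ with $V^2=0$. Vector spaces form a $\CM$-graded monoidal category with
$$
\Hom(X,Y)=\Hom_B(B \otimes X,B \otimes Y)=\Hom_\kk(X,Y) \oplus \Hom_\kk(X,V \otimes Y),
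$$
where the two summands have degrees $1$ and $e$, and morphisms are tensored over~$B$. Its 1-subcategory is the closed category of vector spaces. If the whole category were closed, then the adjunction in degree $1$ would identify $\lhom{V,\kk}$ with $V^*$, endowed with its usual evaluation. The adjunction in degree $e$ would then say that the canonical map $V \otimes V^* \to \Hom_\kk(V,V)$ is bijective, which is false.

\end{document}
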